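\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\title{Orienting a Hamilton cycle on-line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ALG}{{\bf Serve}}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of the complete graph arrive in random order, and that
each must be given a direction as soon as it arrives. Lee, Sudakov and Vilenchik
showed that this can be done so that, with high probability, a directed Hamilton
cycle exists at the moment the underlying graph reaches minimum degree two. We
give a short, self-contained proof of their theorem. The orientation rule is a
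single greedy step, and the Hamilton cycle is found without merging cycles or
rotating paths. Instead, we exhibit linearly many 1-factors, each essentially a
uniformly random permutation, and show by a second moment argument that with
probability bounded away from zero one of them is already a single cycle.
\end{abstract}

\section{Introduction}

In the \emph{random graph process}, the $\binom n2$ pairs of an $n$-element
vertex set are presented one at a time in a uniformly random order. A graph with
a vertex of degree less than two has no Hamilton cycle. Bollob\'as \cite{Bol}
and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that with high probability
(whp) nothing else stands in the way: the process becomes Hamiltonian as soon as
its minimum degree is two, which takes $(1/2+o(1))n\log n$ edges.

Frieze \cite{Fri} proved the corresponding result for the random directed graph
process. There one has to wait until all in-degrees and out-degrees are positive,
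which takes $(1+o(1))n\log n$ arcs. Far fewer arcs suffice if the degrees are
guaranteed in advance. Cooper and Frieze \cite{CF} showed that whp a Hamilton
cycle exists when every vertex picks two random in-neighbors and two random
out-neighbors.

Frieze asked what happens if the edges arrive undirected and we may choose their
directions \emph{on-line}, that is, irrevocably and without knowing the later
edges. Lee, Sudakov and Vilenchik \cite{LSV} showed that one can then do as well
as in the undirected process.

\begin{THM}[\cite{LSV}]\label{thm:main}
There is an on-line algorithm for orienting the edges of the random graph process
such that whp the oriented graph has a directed Hamilton cycle at the first
moment when the underlying graph has minimum degree two.
\end{THM}

\subsection{Our Contribution}

We give a simpler proof of Theorem \ref{thm:main}. The original proof has a
two-stage rule and distinguishes several kinds of low-degree vertices. It finds a
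1-factor with $O(\log n)$ cycles, and then, following \cite{Fri}, joins these
cycles by patching and by repeated rotations. It works in a process with repeated
edges, which must be removed from the cycle at the end. Anastos and Briggs
\cite{AB} later extended the theorem to an on-line packing of several directed
Hamilton cycles, again by building a 1-factor and joining its cycles.

Our rule has one stage and is analyzed in the original process. The main saving
is that no cycles are ever joined: this step is replaced by the second moment
argument in Proposition \ref{prop:inout}. We assume no result on Hamilton cycles.

Several ingredients come from earlier work. Frieze \cite{Fri} used the fact that
relabeling the heads of arcs makes a 1-factor a uniformly random permutation.
Ferber, Kwan and Sudakov \cite{FKS} applied it to many 1-factors at once, before
joining cycles. From \cite{LSV} we take the idea of giving one endpoint priority
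until it has enough edges, the compression of short paths, and the relabeling of
only a subset of the heads. A greedy step favoring vertices that still lack some
kind of arc, and random arcs that must avoid a given sparse digraph, both appear
in \cite{AB}. In Section \ref{sec:back} we use the coupling of McDiarmid
\cite{McD}. We have not seen the second moment argument elsewhere.

\subsection{Preliminaries}

We run the process in continuous time. Each pair $uv$ arrives at time $X_{uv}$,
where the $X_{uv}$ are independent exponential variables of mean $n$. The order
of arrival is uniformly random, and our algorithm will see only this order. The
graph $G(s)$ of pairs that have arrived by time $s$ is distributed as
$G(n,1-e^{-s/n})$. Let $\tau$ be the first time at which it has minimum degree
two.

Erd\H{o}s and R\'enyi \cite{ER} (see also \cite[Chapter 3]{BolBook}) proved that
if $np=\log n+\log\log n+c_n$, then the probability that $G(n,p)$ has minimum
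degree at least two tends to $0$ if $c_n\to-\infty$, and to $1$ if
$c_n\to\infty$. Hence whp
\begin{equation}\label{eq:tau}
s_*:=\log n+\tfrac12\log\log n\ \le\ \tau\ \le\ 2\log n .
\end{equation}
Apart from this we use only Hall's theorem and textbook probability.

\subsection{Organization of the Paper}

Section \ref{sec:rule} gives the rule and Section \ref{sec:outline} sketches the
argument. Section \ref{sec:typical} studies the edges whose direction the rule
dictates. Section \ref{sec:ham} proves two statements about Hamilton cycles in
random digraphs, and Section \ref{sec:back} deduces Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Notation.} Logarithms are natural, and the number of vertices is
always assumed to be large. Distances in a digraph ignore directions. A
\emph{1-factor} of a digraph is a permutation $\pi$ of its vertices such that
every $(v,\pi(v))$ is an arc. It is a Hamilton cycle exactly when $\pi$ is
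\emph{cyclic}, that is, has only one cycle. Loops are allowed only in the
digraphs generated by lists in Section \ref{sec:ham}.

A \emph{path cover} $\cP$ of a digraph $D$ is a partition of its vertices into
directed paths of $D$, where a single vertex counts as a path. For a digraph $H$
on the same vertices, the \emph{compression} $H/\cP$ has vertex set $\cP$, and
has an arc from $P$ to $Q\ne P$ when $H$ has an arc from the last vertex of $P$
to the first vertex of $Q$. Compression does not increase the number of arcs or
the maximum in- or out-degree. If $H\supseteq D$ and $H/\cP$ is Hamiltonian, then
so is $H$.

\section{The Orientation Rule}\label{sec:rule}

Let $K=400$. Before the process starts, make one endpoint of each pair its
\emph{owner}, in such a way that every vertex owns at least $n/2-1$ pairs. For
example, on the vertex set $\mathbb{Z}_n$ let $u$ own $\{u,u+j\}$ for
$1\le j<n/2$, and assign any remaining pairs arbitrarily.

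A vertex $v$ is \emph{needy} while its current out-degree $d^+(v)$ or in-degree
$d^-(v)$ is less than $K$. To \emph{serve} $v$ with a new edge is to direct that
edge out of $v$ if $d^+(v)\le d^-(v)$, and into $v$ otherwise.

\begin{quote}
\textbf{Algorithm} \ALG. When an edge arrives, serve its owner if the owner is
needy. Otherwise, serve the other endpoint if that is needy. If neither endpoint
is needy, direct the edge by a fair coin.
\end{quote}

An edge is \emph{forced} if it serves a vertex, and \emph{free} if it is directed
by a coin. We let the algorithm run until all pairs have arrived, and write $t_v$
for the time at which $v$ stops being needy ($t_v=\infty$ if it never does). The
edges at $v$ that arrive by time $t_v$ are all forced. We will use two immediate
observations.
\begin{enumerate}[(a)]
\item Serving $v$ increases $\min\{d^+(v),K\}+\min\{d^-(v),K\}$ by one. So a
vertex that has been served $2K$ times is no longer needy, and there are at most
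$2Kn$ forced edges.
\item Serving a vertex that already has an edge leaves it with positive in-degree
and positive out-degree.
\end{enumerate}

\section{Proof Outline}\label{sec:outline}

\subsection{Reducing to random lists}

At time $\frac34\log n$, the vertices that are still needy are far apart, and by
time $\tau$ each of them has an in-arc and an out-arc. We put each one in the
middle of a three-vertex path and compress these paths. The free edges then
supply random arcs of density $\Omega(\log n/n)$, on all pairs except those
already taken by forced edges. A few vertices receive too few of these random
arcs, and we compress them in the same way, using forced edges. In what remains,
every vertex has a long list of uniformly random out-neighbors and another of
in-neighbors.

\subsection{Many 1-factors instead of one}

Suppose that $M$ vertices remain. Five entries from each list already give a
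1-factor, and by symmetry it is a uniformly random permutation. It is therefore
cyclic with probability about $1/M$. If the lists have length $200$, we can choose
the five entries in $M$ ways which pairwise overlap very little. Once the overlap
of two choices is revealed, their 1-factors are independent, and each is still
symmetric on half of the vertices. So both are cyclic with probability at most
$4/M^2$. The second moment method now gives a Hamilton cycle with probability
bounded away from zero, and longer lists allow many independent attempts.

\section{A Typical Run of the Algorithm}\label{sec:typical}

The \emph{record} of the process is the set of all forced pairs, together with
their arrival times. Let $F$ be the digraph of forced edges that arrive by time
$\tau$, and put
\[
A=\{v: t_v\le \tfrac34\log n\},\qquad B=\{v: t_v>\tfrac34\log n\}.
\]

\begin{LEMMA}\label{lem:record}
The record determines $\tau$, $F$ and all the times $t_v$. Conditioned on the
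record, the variables $X_{uv}-\max\{t_u,t_v\}$, for the free pairs $uv$, are
independent exponentials of mean $n$, and these pairs are directed by independent
fair coins.
\end{LEMMA}

\begin{proof}
A free edge joins two vertices that will never be needy again, so it affects no
later decision. Running the rule on the recorded edges alone therefore recovers
their directions and the times $t_v$. The first two edges at each vertex are
forced, so we also recover $\tau$ and $F$.

By induction over the arrivals, a given feasible record occurs if and only if the
recorded pairs arrive at the recorded times and every other pair $uv$ satisfies
$X_{uv}>\max\{t_u,t_v\}$, with the $t_v$ computed from that record. These are
conditions on separate independent variables, and they do not involve the coins.
The lemma follows because the exponential distribution is memoryless.
\end{proof}

\begin{DEF}\label{def:typical}
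The record is \emph{typical} if $\tau\ge\log n$ and the following hold.
\begin{enumerate}[(i)]
\item Every vertex lies in at most $\frac1{50}\log n$ forced edges.
\item Every vertex has positive in-degree and out-degree in $F$.
\item Any two vertices of $B$ are at distance at least $5$ in $F$.
\end{enumerate}
\end{DEF}

\begin{LEMMA}\label{lem:typical}
The record is typical whp.
\end{LEMMA}

\begin{proof}
Fix a vertex $v$. For $u\ne v$, let $T_u$ be the time at which $2K$ of the pairs
owned by $u$, not counting $uv$, have arrived. The $2(n-1)$ variables $T_u$ and
$X_{uv}$ depend on disjoint sets of pairs, so they are independent. Each $T_u$ is
a sum of $2K$ independent exponentials of mean at most $3$. Hence
$\E T_u\le 6K$ and $\E T_u^2=O(1)$.

Call $uv$ \emph{contested} if $X_{uv}<T_u$. These events are independent, and
each has probability at most $\E T_u/n\le 6K/n$. By (a), $u$ is not needy after
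time $T_u$. So \emph{every forced edge at $v$ either serves $v$ or is contested}.

\medskip
(i) Let $h=\lceil\frac1{100}\log n\rceil$. The probability that at least $h$
pairs at $v$ are contested is at most
$\binom nh(6K/n)^h\le(6eK/h)^h=o(1/n)$. As $v$ is served at most $2K$ times, (i)
follows by the union bound over $v$.

\medskip
(ii) Suppose that $\tau\ge s_*$ and that (ii) fails at $v$. Then $v$ is still
needy at time $\tau$, so all its edges in $G(\tau)$ are forced. Let $av$ and $bv$
be the first and second of them. By (b), none of them except $av$ serves $v$, so
all except possibly $av$ are contested. Thus
\[
X_{av}<X_{bv}<T_b,\qquad\text{and for all $u\notin\{a,b,v\}$,}\quad
X_{uv}<T_u\ \text{ or }\ X_{uv}>s_* .
\]
For given $a$ and $b$, the first condition has probability at most
$\E T_b^2/n^2$. By independence, the probability that such $a$ and $b$ exist is
at most
\[
n^2\cdot O(n^{-2})\cdot\Big(\frac{6K}{n}+e^{-s_*/n}\Big)^{n-3}
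=O(e^{-s_*})=o(1/n).
\]
The union bound over $v$, together with \eqref{eq:tau}, gives (ii).

\medskip
(iii) If (i) holds, then every vertex of $B$ has degree at most
$\frac1{50}\log n$ in $G(\frac34\log n)$, since all its edges there are forced.
By \eqref{eq:tau}, it suffices to show that whp no two vertices of such small
degree are joined by a path of length $j\le4$ in $G(2\log n)$. Fix a potential
path. The numbers of neighbors in $G(\frac34\log n)$ that its two ends have
outside the path are independent of each other and of the edges of the path. Each
is a binomial variable $Y$ with mean $(\frac34-o(1))\log n$, and
\[
\PP\big(Y\le\tfrac1{50}\log n\big)\le n^{3/50}\,\E e^{-3Y}
\le n^{3/50}e^{-(1-e^{-3})\E Y}\le n^{-0.6}.
\]
So the expected number of such paths is at most
$\sum_{j=1}^4 n^{j+1}(2\log n/n)^j\,n^{-1.2}=o(1)$.
\end{proof}

\section{Finding a Hamilton Cycle}\label{sec:ham}

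This section makes no reference to the process. All error terms are uniform over
the digraphs that satisfy the stated hypotheses.

\subsection{Random lists}

Suppose that every vertex has an \emph{out-list} and an \emph{in-list} of
vertices. The lists \emph{generate} the digraph in which $(u,w)$ is an arc if $w$
is on the out-list of $u$ or $u$ is on the in-list of $w$. Let $L(M,\ell)$ be the
digraph on $[M]$ generated by $2M$ lists of length $\ell$, all of whose entries
are independent and uniform in $[M]$. Repeated entries and loops are allowed.

\begin{PROP}\label{prop:inout}
Fix $C>0$. Let $\Phi$ be a digraph on $[M]$ with at most $CM$ arcs and with all
in- and out-degrees at most $\sqrt M$. If $\ell=\ell(M)\to\infty$, then whp
$L(M,\ell)$ has a Hamilton cycle that uses no arc of $\Phi$.
\end{PROP}

We need three simple lemmas. The first is a weak form of a theorem of Walkup
\cite{Wal}.

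\begin{LEMMA}\label{lem:hall}
Whp $L(M,5)$ has a 1-factor.
\end{LEMMA}

\begin{proof}
A 1-factor is a perfect matching in the bipartite graph between tails and heads.
If there is none, then by Hall's theorem some set $S$ of $j+1$ vertices on one
side has all its neighbors in a set $T$ of $j$ vertices on the other side.
Replacing $(S,T)$ by $(T^c,S^c)$ if necessary, we may assume that $j\le M/2$.
Also $j\ge1$, since no list is empty. All $5(j+1)$ entries of the lists belonging
to $S$ lie in $T$. As $e^2<8$, the probability that such sets exist is at most
\[
2\sum_{1\le j\le M/2}\binom M{j+1}\binom Mj\Big(\frac jM\Big)^{5(j+1)}
\le 2\sum_{1\le j\le M/2}\Big(\frac{e^2j^3}{M^3}\Big)^{j+1}
\le \frac{2e^2}{M^3}\sum_{j\ge1}j^3\Big(\frac{e^2}8\Big)^j=o(1).\qedhere
\]
\end{proof}

\begin{LEMMA}\label{lem:avoid}
For $\Phi$ as in Proposition \ref{prop:inout}, a uniformly random cyclic
permutation of $[M]$ uses no arc of $\Phi$ with probability at least
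$e^{-C}-o(1)$.
\end{LEMMA}

\begin{proof}
Let $\Phi$ have $\lambda M$ arcs, and fix $r\ge1$. The cycle contains $r$ given
arcs with probability at most $(M-r-1)!/(M-1)!=(1+o(1))M^{-r}$, with equality if
the arcs are vertex-disjoint. All but $O(M^{r-1/2})$ of the $r$-sets of arcs of
$\Phi$ are vertex-disjoint. So the expected number of these $r$-sets contained in
the cycle is $\lambda^r/r!+o(1)$. Since $\lambda\le C$, the Bonferroni
inequalities show that the cycle avoids $\Phi$ with probability
$e^{-\lambda}+o(1)$.
\end{proof}

The next observation is essentially in \cite[Section 5.2]{LSV}. We regard a
permutation of $W\subseteq[M]$ as a permutation of $[M]$ that fixes every point
outside $W$.

\begin{LEMMA}\label{lem:return}
Let $\pi$ be a permutation of $[M]$, and let $\sigma$ be a uniformly random
permutation of a nonempty set $W\subseteq[M]$. Then $\sigma\circ\pi$ is cyclic
with probability at most $1/|W|$.
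\end{LEMMA}

\begin{proof}
For $w\in W$, let $\pi_W(w)$ be the first of $\pi(w),\pi^2(w),\dots$ that lies in
$W$. Then $\pi_W$ is a permutation of $W$, and it is cyclic if $\pi$ is. Since
$\sigma$ fixes all points outside $W$, we have
$(\sigma\circ\pi)_W=\sigma\circ\pi_W$. This is a uniformly random permutation of
$W$, so it is cyclic with probability $1/|W|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inout}]
The digraph $L(M,\ell)$ contains $\lfloor \ell/200\rfloor$ independent copies of
$L(M,200)$. So it suffices to show that $L(M,200)$ has the required cycle with
probability at least $e^{-2C}/6$.

Cut each of the $2M$ lists into $40$ \emph{blocks} of five positions. A
\emph{selection} is a choice of one block from every list. Two independent
uniformly random selections share $\mathrm{Bin}(2M,1/40)$ blocks, and by
Chernoff's inequality this exceeds $M/10$ with probability at most $e^{-M/60}$.
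We can therefore fix $M$ selections, before looking at any entries, such that any
two of them share at most $M/10$ blocks.

Let $L_i$ be the digraph generated by the blocks of the $i$th selection. It is
distributed as $L(M,5)$. Given all the lists, choose a uniformly random 1-factor
$\pi_i$ of $L_i$, independently for different $i$, leaving $\pi_i$ undefined if
there is none. Let $\mathcal E_i$ be the event that $\pi_i$ is defined, is cyclic
and uses no arc of $\Phi$. Let $X$ be the number of events $\mathcal E_i$ that
occur.

A permutation $\sigma$ of $[M]$ acts on the blocks of a selection by
\emph{relabeling heads}: each entry $w$ of an out-block is replaced by
$\sigma(w)$, and the contents of the in-block of each $w$ are moved to the
in-block of $\sigma(w)$. This turns each arc $(u,w)$ into $(u,\sigma(w))$, and so
turns each 1-factor $\pi$ into $\sigma\circ\pi$.

\medskip\noindent\emph{First moment.}
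Relabeling heads preserves the distribution of the blocks. Hence, given that
$\pi_i$ is defined, it is a uniformly random permutation. By Lemmas
\ref{lem:hall} and \ref{lem:avoid},
\[
\frac{e^{-C}-o(1)}M\le\PP(\mathcal E_i)\le\frac1M,
\qquad\text{and so}\qquad e^{-C}-o(1)\le\E X\le1 .
\]

\noindent\emph{Second moment.}
Fix $i\ne j$, and condition on the entries of the blocks shared by the $i$th and
$j$th selections. Now $\pi_i$ and $\pi_j$ are independent. Let $W$ be the set of
vertices $w$ such that $w$ is not an entry of a shared out-block and no block of
the in-list of $w$ is shared. Each shared block excludes at most five vertices,
so $|W|\ge M/2$.

Relabeling heads by a permutation $\sigma$ of $W$ leaves the shared blocks
unchanged, and preserves the distribution of the other blocks of the $i$th
selection. Thus $\sigma\circ\pi_i$ has the same conditional distribution as
$\pi_i$. Averaging over $\sigma$ and applying Lemma \ref{lem:return}, we see that
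$\mathcal E_i$ has conditional probability at most $2/M$. The same is true of
$\mathcal E_j$. Therefore $\PP(\mathcal E_i\cap\mathcal E_j)\le4/M^2$, and
$\E X^2\le \E X+4\le5$.

\medskip
By the Cauchy--Schwarz inequality,
$\PP(X>0)\ge(\E X)^2/\E X^2\ge e^{-2C}/6$.
\end{proof}

\subsection{Adding random arcs to a sparse digraph}

\begin{PROP}\label{prop:sprinkle}
Fix $\varepsilon,C>0$, and let $r=\lceil4/\varepsilon\rceil$. Let
$D\subseteq\Phi$ be digraphs on $[N]$. Suppose that $\Phi$ has at most $CN$ arcs
and all in- and out-degrees at most $\log N$, and that $D$ has all in- and
out-degrees at least $3r$. Add to $D$ each arc outside $\Phi$, independently,
with probability at least $\varepsilon\log N/N$. Then whp the resulting digraph
is Hamiltonian.
\end{PROP}

\begin{proof}
Give each vertex an out-list and an in-list. Let their lengths be independent
Poisson variables of mean $\mu=\frac\varepsilon2\log N$, and let their entries be
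independent and uniform in $[N]$. The digraph $R$ generated by these lists
contains each arc independently with probability
$1-e^{-2\mu/N}\le\varepsilon\log N/N$. So it suffices to show that
$D\cup(R\setminus\Phi)$ is Hamiltonian whp.

Reveal only the lengths of the lists. Put $\ell=\lfloor\sqrt{\log N}\rfloor$, and
let $Z$ be the set of vertices that have a list of length less than $2\ell$. The
vertices lie in $Z$ independently, each with probability at most
$4\ell\mu^{2\ell}e^{-\mu}\le N^{-\varepsilon/3}$. By Markov's inequality, whp
$|Z|\le N^{1-\varepsilon/4}$. A ball of radius two in $D$ has at most $5\log^2N$
vertices, so it contains $r$ vertices of $Z$ with probability at most
$(5N^{-\varepsilon/3}\log^2N)^r=o(1/N)$. Thus whp every such ball contains fewer
than $r$ vertices of $Z$. Fix lengths with these two properties.

For each $z\in Z$ in turn, choose a path $x\to z\to y$ in $D$, where $x$ and $y$
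are distinct, lie outside $Z$, and are on no earlier path. This is possible
because each of the at most $r-2$ other vertices of $Z$ within distance two of
$z$ rules out at most three neighbors of $z$. These paths and the remaining
single vertices form a path cover $\cP$ of $D$. It has $M=N-2|Z|\ge N/2$ paths,
and none of them begins or ends in $Z$.

Now reveal the entries. For each $P\in\cP$, take the first $2\ell$ entries of the
out-list of its last vertex, and keep those that are the first vertex of a path
in $\cP$. Likewise, take the first $2\ell$ entries of the in-list of its first
vertex, and keep those that are the last vertex of a path in $\cP$. Each entry is
discarded independently with probability $2|Z|/N$. Hence the probability that
some list keeps fewer than $\ell$ entries is at most
\[
2N\cdot2^{2\ell}\big(2N^{-\varepsilon/4}\big)^{\ell}=o(1).
\]
Given which positions are kept, the kept entries name independent uniformly
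random members of $\cP$. So, outside an event of probability $o(1)$, the first
$\ell$ kept entries of each list generate a digraph distributed as $L(M,\ell)$,
all of whose non-loop arcs lie in $R/\cP$.

The digraph $\Phi/\cP$ has at most $2CM$ arcs, and its in- and out-degrees are at
most $\log N\le\sqrt M$. By Proposition \ref{prop:inout}, whp $R/\cP$ has a
Hamilton cycle avoiding $\Phi/\cP$. Expanding the paths gives a Hamilton cycle in
$D\cup(R\setminus\Phi)$.
\end{proof}

\section{Returning to the Graph Process}\label{sec:back}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the algorithm \ALG. By Lemma \ref{lem:typical} we may condition on a
typical record, which fixes $\tau$, $F$, $A$ and $B$.

Call a pair of vertices of $A$ \emph{open} if it is not joined by an arc of $F$.
A forced pair inside $A$ arrives by time $\frac34\log n<\tau$, so every open pair
is free. By Lemma \ref{lem:record}, the open pairs arrive by time $\tau$
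independently, each with probability at least $1-e^{-\log n/(4n)}$, and they are
directed by fair coins. So at time $\tau$ an open pair $uv$ carries the arc
$(u,v)$ with some probability
\[
p_{uv}\ge p:=\frac{\log n}{10n},
\]
carries $(v,u)$ with the same probability, and otherwise carries no arc. We show
that $F$ and these arcs whp contain a Hamilton cycle.

\medskip\noindent\emph{Making opposite arcs independent.}
Following McDiarmid \cite{McD}, we change the open pairs one at a time so that
each of the two arcs on the pair is present independently with probability $p$.
No such change increases the probability of being Hamiltonian. To see this,
condition on all the other pairs. If they already contain a Hamilton cycle, there
is nothing to prove. If not, let $j\in\{0,1,2\}$ be the number of arcs on $uv$
whose addition would create one. A Hamilton cycle cannot use both arcs, so the
conditional probability of being Hamiltonian is $jp_{uv}$ before the change and
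at most $jp$ after it. It therefore suffices to consider $F\cup R$, where $R$
contains each arc on an open pair independently with probability $p$.

\medskip\noindent\emph{Compressing $B$.}
By (ii) of Definition \ref{def:typical}, each $b\in B$ is the middle of a path
$x\to b\to y$ in $F$. Here $x\ne y$, since a pair carries at most one arc of $F$.
By (iii), these paths are disjoint and their ends lie in $A$. Together with the
remaining single vertices, they form a path cover $\cP$ of $F$ with $N\ge n/3$
paths. Let $D=F/\cP$ and $\Phi=F'/\cP$, where $F'$ consists of the arcs of $F$
and their reversals. We check the hypotheses of Proposition \ref{prop:sprinkle}
with $\varepsilon=1/30$, $r=120$ and $C=12K$.

By (a), $\Phi$ has at most $4Kn\le12KN$ arcs. By (i), its in- and out-degrees are
at most $\frac1{50}\log n\le\log N$. The last vertex of any path in $\cP$ lies in
$A$, so it has at least $K$ out-neighbors in $F$. By (iii), it is within distance
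two of at most one vertex of $B$, so all but at most three of these out-neighbors
are single-vertex paths of $\cP$. Thus all out-degrees in $D$ are at least
$K-3\ge3r$, and by symmetry so are all in-degrees. Finally, the arcs on $\cP$
outside $\Phi$ correspond to distinct arcs on open pairs. They therefore appear
in $R/\cP$ independently, with probability $p\ge\log N/(30N)$.

Proposition \ref{prop:sprinkle} shows that $(F\cup R)/\cP$ is Hamiltonian whp,
and hence so is $F\cup R$.
\end{proof}

\section{Concluding Remarks}

Like the algorithm of \cite{LSV}, \ALG\ is randomized, but this is not essential.
Its coins can be tossed in advance, one for each pair. For every $n$, some
outcome of the tosses does at least as well as the average, and fixing that
outcome gives a deterministic on-line rule.

The exact hitting time matters only in the proof of Lemma \ref{lem:typical}(ii).
Even there, besides the fact that every vertex has two edges by time $\tau$, we
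need only that $\tau-\log n\to\infty$ in probability. This is why the vertices of
very small degree need no separate classification.

In the case $\Phi=\emptyset$, Proposition \ref{prop:inout} is weaker than the
theorem of Cooper and Frieze \cite{CF}, because it requires $\ell\to\infty$. That
costs nothing here, since the process offers almost every vertex
$\Omega(\log n)$ random arcs. The same second moment argument may be useful in
other random digraph models that are invariant under relabeling heads.

\end{document}
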